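\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\av}{A_{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\asym}{ASym}
\numberwithin{equation}{section}

\begin{document}

\title[Refined Enumeration of VSASMs]{A Short Proof of the Refined Enumeration of
Vertically Symmetric Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A19, 15B35}
\keywords{alternating sign matrices, vertical symmetry, refined enumeration,
monotone triangles.}

\begin{abstract}
We give a short and self-contained proof of the product formula, conjectured by
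Fischer and proved by Fischer and Saikia, for the number of vertically symmetric
alternating sign matrices with a prescribed second row. The numbers are encoded
by a determinant with one free column, and two symmetries identify the resulting
linear functional. The proof needs no six-vertex model, no group characters and
no earlier enumeration of alternating sign matrices. Kuperberg's formula for the
total number is obtained on the way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A square matrix with entries $0$, $1$ and $-1$ is an \textit{alternating sign
matrix} (ASM) if the non-zero entries of every row and of every column read
$1,-1,1,\ldots,-1,1$. It is \textit{vertically symmetric} (a VSASM) if reversing
the order of its columns does not change it, as is the case for
\[
\begin{pmatrix}
0&0&0&1&0&0&0\\
0&1&0&-1&0&1&0\\
0&0&0&1&0&0&0\\
1&-1&1&-1&1&-1&1\\
0&1&-1&1&-1&1&0\\
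0&0&1&-1&1&0&0\\
0&0&0&1&0&0&0
\end{pmatrix}.
\]
The product formula for the number of ASMs, predicted by W. H. Mills, David P.
Robbins and Howard Rumsey, Jr.~\cite{MRR}, is a theorem of Doron Zeilberger
\cite{Zei}. Greg Kuperberg \cite{Kup96} found a second proof through the
six-vertex model, and later used that model to count VSASMs \cite{Kup02}.

Ilse Fischer \cite{Fis09} conjectured that there is still a product formula when
the position of the first $1$ in the second row of a VSASM is prescribed. We know
of two proofs. The first is due to Fischer and Manjil P. Saikia
\cite[Theorem~3.2]{FS}, and is the principal result of their study of refined
enumerations of symmetry classes. It rests on Osamu Tsuchiya's determinant
\cite{Tsu} and Kuperberg's Pfaffian \cite{Kup02} for two partition functions, on
Soichi Okada's expression of both through one symplectic character \cite{Oka},
and on the refined enumeration of off-diagonally symmetric ASMs by A. V. Razumov
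and Yu.\ G. Stroganov \cite{RS}. The second proof extends over two papers.
Fischer and Lukas Riegler \cite{FRi} exhibited a linear system for the
conjectured numbers, and used the determinant that counts descending plane
partitions to show that its solution space has dimension one. With a calculus of
inverse difference operators they then reduced the conjecture to a multivariate
Laurent polynomial identity, which Fischer and Markus Reibnegger \cite{FRe}
recently established.

The proof given here needs none of these results. It starts from two known
elementary tools, both of which we prove in full. One is Fischer's formula for
the number of monotone triangles \cite{Fis06}. The other is an identity of
Florian Aigner, Fischer, Matja\v{z} Konvalinka, Philippe Nadeau and Vasu Tewari
\cite{AFKNT} that turns an antisymmetrizer into a determinant; it has been
applied to VSASMs by Fischer and Hans H\"ongesberg \cite{FH} and by Lihong Yang
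\cite{Yan}. The new step is to leave the last column of the determinant free.
This gives a linear functional on Laurent polynomials in one variable $z$, which
encodes the refined counting numbers and whose kernel is evident. The conjectured
numbers define a second functional. The equations of Fischer and Riegler say that
it changes sign under $z\mapsto 1/z$ and, on polynomials of low degree, under
$z\mapsto 1-z$. This forces it to have the same kernel, and so the two are
proportional.

Section~\ref{sec:mt} translates the problem into the language of monotone
triangles, Section~\ref{sec:vs} contains the proof, and Section~\ref{sec:rem}
collects a few remarks. Fischer's formula for monotone triangles is derived in
Appendix~\ref{app}.

\section{ASMs and Monotone Triangles}\label{sec:mt}

A \textit{monotone triangle} with $n$ rows is an array of integers
$(m_{r,j})_{1\le j\le r\le n}$ whose rows increase strictly and which satisfies
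$m_{r+1,j}\le m_{r,j}\le m_{r+1,j+1}$. We write $\alpha(k_1,\ldots,k_n)$ for the
number of those with bottom row $k_1<\cdots<k_n$. This number is positive, since
we may take $m_{r,j}=k_j$.

Let $n\ge1$. Each row of a VSASM of order $2n+1$ is symmetric with sum $1$, so
its middle entry is non-zero. The middle column is therefore
$(1,-1,1,\ldots,1)^T$, and the first $n$ entries of a row add up to $1$ in the
even rows and to $0$ in the odd rows. The first row vanishes outside the middle
column. Hence the first $n$ entries of the second row are non-negative, and
exactly one of them is a $1$. For $1\le i\le n$, let $\av(2n+1,i)$ count the
VSASMs that have this $1$ in column $i$. The total number of VSASMs is denoted by
$\av(2n+1)$, and $\av(1)=1$.

We use the standard correspondence with monotone triangles \cite{MRR,FRi}. Number
the rows of the matrix from the bottom. For $1\le r\le n$, let row $r$ of the
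triangle list those rows of the matrix whose first $r$ entries add up to $1$. The
matrix of Section~\ref{sec:intro} gives
\[
\begin{matrix}
&&4&&\\ &3&&6&\\ 2&&4&&6
\end{matrix}
\]
Column $r$ of the matrix is recovered as the difference of the indicator vectors
of rows $r$ and $r-1$ of the triangle, and its signs alternate as required
exactly when these two rows interlace. We thus have a bijection with the monotone
triangles with bottom row $(2,4,\ldots,2n)$. Under it, $\av(2n+1,i)$ counts the
triangles in which $2n$ occurs precisely in rows $i,i+1,\ldots,n$.

Now let $s\ge0$ be an integer. In a triangle with bottom row
$(2,4,\ldots,2n-2,2n+s)$, an entry that is not the last of its row is at most
$2n-2$. This has two consequences. First, for $s=0$, a diagonal that consists
entirely of entries $2n$ can be removed or attached freely, so that
\begin{equation}\label{first}
\av(2n+1,1)=\av(2n-1).
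\end{equation}
Second, lowering all entries greater than $2n$ to $2n$ leaves a monotone
triangle. If the result is counted by $\av(2n+1,i)$, then undoing this operation
means choosing the last entries of rows $i,\ldots,n-1$ as a weakly increasing
sequence in $\{2n,\ldots,2n+s\}$. Hence
\begin{equation}\label{lower}
\alpha(2,4,\ldots,2n-2,2n+s)=\sum_{i=1}^n\binom{s+n-i}{n-i}\av(2n+1,i).
\end{equation}

Throughout, we write $\bar z=z^{-1}$ and
\[
\asym F(z_1,\ldots,z_n)=\sum_{\pi\in S_n}\sgn(\pi)\,F(z_{\pi(1)},\ldots,z_{\pi(n)}).
\]
The next statement is Fischer's formula \cite{Fis06}, in the form of
\cite[(2.8)]{Fis18}. Its proof is in Appendix~\ref{app}.

\begin{prop}\label{prop:mt}
For integers $k_1<\cdots<k_n$, the Laurent polynomial
\[
F_k(z_1,\ldots,z_n)=
\frac{\asym\left[z_1^{k_1}\cdots z_n^{k_n}\prod_{i<j}(1-z_i+z_iz_j)\right]}
{\prod_{i<j}(z_j-z_i)}
\]
takes the value $\alpha(k_1,\ldots,k_n)$ at $z_1=\cdots=z_n=1$.
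\end{prop}

\section{Vertically Symmetric ASMs}\label{sec:vs}

Fix $n\ge1$, put $N=2n$, and let
\[
b_i=\binom{N+i-2}{N-1}\binom{2N-i-1}{N-1}\qquad(1\le i\le N),
\]
so that $b_i=b_{N+1-i}$. We shall show that $\av(2n+1,i)/b_i$ does not depend on
$i$, after which \eqref{first} will supply the constant. All Laurent polynomials
have real coefficients, and
\[
p(z)=z(z-1),\qquad w=z+\bar z-2=\bar z(z-1)^2 .
\]

\subsection{A determinant with a free column}

The case $s=0$ of the following lemma is an instance of the identity from
\cite{AFKNT}. The induction is the one used in \cite{FRe} and
\cite[Lemma~3.1]{Yan}.

\begin{lem}\label{lem:det}
Let $g(z)=\prod_{i=1}^n\bigl(p(z)-p(\bar z_i)\bigr)$ and
$(f_1,\ldots,f_n)=(p,p^2,\ldots,p^{n-1},z^sg)$. Then
\[
\asym\Biggl[z_n^s\prod_{1\le i\le j\le n}\bigl(p(z_j)-p(\bar z_i)\bigr)\Biggr]
=\det_{1\le i,j\le n}\bigl(f_j(z_i)-f_j(\bar z_i)\bigr).
\]
If $s=0$, the same holds with $f_n=p^n$.
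\end{lem}

\begin{proof}
The second assertion follows from the first by column operations, as $g$ is a
monic polynomial of degree $n$ in $p$. For the first we use induction, an empty
determinant being $1$. The factors with $j=n$ multiply to $g(z_n)$, and the
coefficients of $g$ are symmetric in $z_1,\ldots,z_n$. Sorting the permutations
by $m=\pi(n)$ and using the second assertion for $n-1$ variables, we find that
the left-hand side is
\[
\sum_{m=1}^n(-1)^{n-m}f_n(z_m)\det_{i\ne m,\;j<n}\bigl(f_j(z_i)-f_j(\bar z_i)\bigr).
\]
Since $f_n(\bar z_m)=0$, this is the expansion of the right-hand side along its
last column.
\end{proof}

For a Laurent polynomial $f$, the quotient $(f(z)-f(\bar z))/(z-\bar z)$ is a
Laurent polynomial invariant under $z\mapsto\bar z$, and hence a polynomial
$f^*(w)$. Let $v(f)\in\mathbb R^n$ be the vector of the coefficients of
$1,w,\ldots,w^{n-1}$ in $f^*$. Our first linear functional is
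\[
D(f)=\det\bigl(v(p),v(p^2),\ldots,v(p^{n-1}),v(f)\bigr).
\]

Take distinct real numbers $z_1,\ldots,z_n>1$, and let $w_i=z_i+\bar z_i-2$. We
have
\begin{align*}
p(z_i)-p(\bar z_i)&=(z_i-\bar z_i)(1+w_i),\\
p(z_j)-p(\bar z_i)&=\frac{w_j-w_i}{z_j-z_i}\cdot\frac{z_j}{z_i}\,(1-z_i+z_iz_j)
\qquad(i\ne j),
\end{align*}
because $p(z_j)-p(\bar z_i)=(z_j-\bar z_i)(z_j+\bar z_i-1)$ and
$w_j-w_i=(z_j-z_i)(1-\bar z_i\bar z_j)$. Insert this into Lemma~\ref{lem:det},
use $\prod_{i<j}z_j/z_i=\prod_j z_j^{2j-n-1}$, and pull the symmetric factors out
of the antisymmetrizer. For $k=(2,4,\ldots,2n-2,2n+s)$ the result is
\begin{equation}\label{bialt}
F_k(z_1,\ldots,z_n)\prod_{i=1}^n\frac{1+w_i}{z_i^{n+1}}
=\frac{\det_{1\le i,j\le n}\bigl(f_j^*(w_i)\bigr)}{\prod_{i<j}(w_j-w_i)}.
\end{equation}
The right-hand side is a polynomial in the $w_i$ and the coefficients of the
$f_j^*$. At $w_1=\cdots=w_n=0$ this polynomial equals
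$\det(v(f_1),\ldots,v(f_n))$. Indeed, when the numerator is expanded linearly in
each column, its terms of degree $\binom n2$ in the $w_i$ arise from the powers
$1,w,\ldots,w^{n-1}$ taken in some order. Now let all $z_i$ tend to $1$. Then
$w_i\to0$, and $f_n\to z^sp^n$ coefficientwise, so Proposition~\ref{prop:mt}
gives
\begin{equation}\label{alphaD}
\alpha(2,4,\ldots,2n-2,2n+s)=D(z^sp^n)\qquad(s\ge0).
\end{equation}

\subsection{A functional with two symmetries}

We write $\equiv$ for congruence of Laurent polynomials modulo $(z-1)^N$. The
polynomials
\[
e_i(z)=z^{i-1}(z-1)^{N-i}\qquad(1\le i\le N)
\]
vanish at $z=1$ to the orders $N-1,\ldots,1,0$. They are therefore a basis of the
polynomials of degree less than $N$, and also of the Laurent polynomials modulo
$(z-1)^N$. Our second linear functional $L$ is defined by
\[
L(e_i)=b_i\quad(1\le i\le N),\qquad L(f)=0\quad\text{if }f\equiv0 .
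\]
With $t=1-\bar z$ we have $te_i=e_{i-1}$ for $i>1$, and $te_1\equiv0$. So, for
every integer $a$, the binomial series yields
\begin{equation}\label{expand}
z^{-a}e_m=(1-t)^ae_m\equiv\sum_{i=1}^m(-1)^{m-i}\binom{a}{m-i}e_i .
\end{equation}
Since $p^n=ze_n$, the case $a=-s-1$, $m=n$ gives a companion to \eqref{lower},
\begin{equation}\label{Lvalue}
L(z^sp^n)=\sum_{i=1}^n\binom{s+n-i}{n-i}b_i .
\end{equation}

\begin{lem}\label{lem:L}
The functional $L$ has the following properties.
\begin{enumerate}
\item $L(p^j)=0$ for $1\le j<n$.
\item $L(f(\bar z))=-L(f(z))$ for every Laurent polynomial $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $N$ is even, $e_i(1-z)=-e_{N+1-i}(z)$. Together with $b_i=b_{N+1-i}$, this
shows that $L(f(1-z))=-L(f(z))$ for all polynomials $f$ of degree less than $N$.
But $p^j$ has degree $2j<N$ and is invariant under $z\mapsto1-z$.

(2) The substitution $z\mapsto\bar z$ respects $\equiv$, so we may assume
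$f=e_m$. We have $e_m(\bar z)=(-1)^mz^{-(N+m-2)}e_m(z)$. By \eqref{expand} and the
identity $\binom{N+m-2}{m-i}\binom{N+i-2}{N-1}=\binom{N+m-2}{N-1}\binom{m-1}{i-1}$,
\begin{align*}
L(e_m(\bar z))&=\sum_{i=1}^m(-1)^i\binom{N+m-2}{m-i}b_i\\
&=-\binom{N+m-2}{N-1}\sum_{i=1}^m(-1)^{i-1}\binom{m-1}{i-1}\binom{2N-i-1}{N-1}.
\end{align*}
The last sum is the coefficient of $u^{N-1}$ in $(1-u)^{m-1}(1-u)^{-N}$, which is
$\binom{2N-m-1}{N-1}$. Hence $L(e_m(\bar z))=-b_m$.
\end{proof}

\subsection{Comparison of the two functionals}

If $v(h)=0$, then $h(z)-h(\bar z)$ is divisible by $w^n=\bar z^{\,n}(z-1)^N$, and
Lemma~\ref{lem:L}(2) gives $2L(h)=L(h(z)-h(\bar z))=0$.

By \eqref{alphaD} we have $D(p^n)=\av(2n+1)>0$, so $v(p),\ldots,v(p^n)$ is a
basis of $\mathbb R^n$. Any Laurent polynomial can therefore be written as
\[
f=c_1p+\cdots+c_np^n+h\qquad\text{with } v(h)=0 .
\]
Both $D$ and $L$ vanish on $p,\ldots,p^{n-1}$ and on $h$, so that
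$D(f)=c_nD(p^n)$ and $L(f)=c_nL(p^n)$. As $L(p^n)=b_1+\cdots+b_n>0$, it follows
that $D=\lambda L$ for a constant $\lambda$. Equations \eqref{lower},
\eqref{alphaD} and \eqref{Lvalue} now say that
\[
\sum_{i=1}^n\binom{s+n-i}{n-i}\bigl(\av(2n+1,i)-\lambda b_i\bigr)=0
\qquad\text{for all } s\ge0 .
\]
The binomial coefficients are polynomials in $s$ of distinct degrees, whence
$\av(2n+1,i)=\lambda b_i$. The value of $\lambda$ is read off from \eqref{first},
and we obtain
\begin{equation}\label{ratio}
\frac{\av(2n+1,i)}{\av(2n-1)}=\frac{b_i}{b_1}
=\frac{(2n+i-2)!\,(4n-i-1)!}{(4n-2)!\,(i-1)!\,(2n-i)!}.
\end{equation}

Finally, $2(b_1+\cdots+b_n)=b_1+\cdots+b_N$ is the coefficient of $u^{N-1}$ in
$(1-u)^{-N}(1-u)^{-N}$, that is, $\binom{3N-2}{N-1}$. Summing \eqref{ratio} over
$1\le i\le n$ thus gives
\begin{equation}\label{total}
\frac{\av(2n+1)}{\av(2n-1)}=\frac{\binom{6n-2}{2n-1}}{2\binom{4n-2}{2n-1}}
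=\frac{(6n-2)!\,(2n-1)!}{2\,(4n-1)!\,(4n-2)!}.
\end{equation}
This holds for all $n\ge1$, and with $\av(1)=1$ it is Kuperberg's enumeration of
VSASMs. Substituting the resulting product for $\av(2n-1)$ into \eqref{ratio}
completes the proof of the theorem of Fischer and Saikia.

\begin{theo}\label{main}
For $1\le i\le n$, the number of VSASMs of order $2n+1$ whose second row has its
first $1$ in column $i$ is
\[
\av(2n+1,i)=\frac{(2n+i-2)!\,(4n-i-1)!}{2^{n-1}(4n-2)!\,(i-1)!\,(2n-i)!}
\prod_{j=1}^{n-1}\frac{(6j-2)!\,(2j-1)!}{(4j-1)!\,(4j-2)!}.
\]
\end{theo}

\begin{rem}
For $n=3$ one finds $v(p)=(1,1,0)$, $v(p^2)=(0,3,4)$ and
$v(z^sp^3)=\bigl(0,1,\binom{s+5}{2}\bigr)$. Hence
\[
D(z^sp^3)=3\binom{s+5}{2}-4=3\binom{s+2}{2}+9\binom{s+1}{1}+14 .
\]
The $26$ VSASMs of order $7$ split as $3+9+14$, in proportion to
$(b_1,b_2,b_3)=(252,756,1176)$.
\end{rem}

\section{Concluding Remarks}\label{sec:rem}

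The argument is related to earlier work as follows.
\begin{itemize}
\item \textit{The determinant.} For $s=0$, equation \eqref{bialt} is a
specialization of the bialternant formula of Fischer and H\"ongesberg \cite{FH}.
It appears in the variable $w$ in \cite[Proposition~3.2]{Yan}, where it is used
for the refinement by the first column.
\item \textit{The symmetries.} The relations $b_i=b_{N+1-i}$ and
$L(e_m(\bar z))=-b_m$ are the linear system of Fischer and Riegler \cite{FRi},
which is modelled on Fischer's system for ordinary ASMs \cite{Fis07}. The main
difficulty in \cite{FRi,FRe} is to extend the counting numbers to $n<i\le2n$ so
that they solve the system. In Section~\ref{sec:vs} the system is only checked for
the explicit numbers $b_i$.
\item \textit{Uniqueness.} No determinant other than Vandermonde's is evaluated.
To compare $D$ with $L$ we only need $D(p^n)\ne0$, that is, the existence of one
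VSASM of order $2n+1$.
\end{itemize}

We have not treated the other symmetry classes considered in \cite{FS}. It would
be interesting to know whether their refined enumerations can also be obtained by
comparing two linear functionals.

\appendix

\section{The Number of Monotone Triangles}\label{app}

We prove Proposition~\ref{prop:mt} by removing the bottom row, as is done in
\cite{Fis10,FSA}. The case $n=1$ is clear. For $n\ge2$ we have
$\alpha(k)=\sum_l\alpha(l)$, where $l$ runs over the strictly increasing
sequences $(l_1,\ldots,l_{n-1})$ with $k_i\le l_i\le k_{i+1}$. By induction, it
suffices to show that
\[
F_k(z_1,\ldots,z_{n-1},1)=\sum_lF_l(z_1,\ldots,z_{n-1}).
\]
Put $K_n=\prod_{1\le i<j\le n}(1-z_i+z_iz_j)$. After clearing denominators, the
claim reads
\begin{equation}\label{branch}
\asym\bigl[z_1^{k_1}\cdots z_n^{k_n}K_n\bigr]\Big|_{z_n=1}=\asym\bigl[SK_{n-1}\bigr],
\qquad S=\sum_l\prod_{i=1}^{n-1}(1-z_i)z_i^{l_i},
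\end{equation}
where the second antisymmetrizer acts on $z_1,\ldots,z_{n-1}$.

If $l$ were not required to increase strictly, $S$ would telescope to
\[
\prod_{i=1}^{n-1}\bigl(z_i^{k_i}-z_i^{k_{i+1}+1}\bigr).
\]
Index the terms of this product by words in $\{0,1\}^{n-1}$. A letter $0$ in
position $i$ has weight $z_i^{k_i}$, and a letter $1$ has weight
$-z_i^{k_{i+1}+1}$.

Strictness fails only through coincidences $l_i=l_{i+1}=k_{i+1}$, and these
cannot occur for two consecutive values of $i$. We remove them by inclusion and
exclusion. Each imposed coincidence, together with its sign, replaces factors $i$
and $i+1$ of the product by $-(1-z_i)(1-z_{i+1})(z_iz_{i+1})^{k_{i+1}}$. Record
it by the letters $10$ in positions $i,i+1$, and collect the terms that have the
same word. Then $S$ is again the sum over all words, the only change being that
each occurrence of $10$ in positions $i,i+1$ now has weight
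\[
-\bigl(z_i+(1-z_i)(1-z_{i+1})\bigr)(z_iz_{i+1})^{k_{i+1}}
=-(1-z_{i+1}+z_iz_{i+1})(z_iz_{i+1})^{k_{i+1}} .
\]
The product of this weight with $K_{n-1}$ is symmetric in $z_i$ and $z_{i+1}$,
and the other letters do not involve these two variables. So a word that contains
$10$ contributes nothing to $\asym[SK_{n-1}]$. The words $0^{m-1}1^{n-m}$ remain,
and they give
\[
\asym\bigl[SK_{n-1}\bigr]=\sum_{m=1}^n(-1)^{n-m}
\asym\Biggl[K_{n-1}\prod_{i=1}^{m-1}z_i^{k_i}\prod_{i=m}^{n-1}z_i^{k_{i+1}+1}\Biggr].
\]
On the other hand,
\[
K_n(z_1,\ldots,z_{m-1},1,z_m,\ldots,z_{n-1})=z_m\cdots z_{n-1}\,K_{n-1}.
\]
The $m$-th summand is therefore the contribution of the permutations with
$\pi(m)=n$ to the left-hand side of \eqref{branch}. This proves \eqref{branch},
and with it Proposition~\ref{prop:mt}.\qed

\end{document}
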